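\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[teor]{Definition}

\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\lp}[1]{{}'\kern-.3ex #1}

\title[The M\"obius function of patterns with free letters]
{The M\"obius function of the consecutive pattern poset and of its
vincular extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cP_{a,b}$ be the poset of permutations ordered by pattern containment,
where the letters of an occurrence must be adjacent, except for the first
$a-1$ and the last $b-1$. Thus $\cP_{1,1}$ is the consecutive pattern poset
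and $\cP_{2,1}$ is the quasi-consecutive one. We extend the recursion of
Bernini, Ferrari and Steingr\'imsson for the M\"obius function of $\cP_{1,1}$
to all these posets, and we determine how large the M\"obius function can be
in each of them. On permutations of length at most $n$, its maximum absolute
value is $1$ if $a+b=2$, is $2^{\Theta(\log^2 n)}$ if $a+b=3$, and is
$2^{\Theta(n)}$ if $a+b\ge4$. In particular, the M\"obius function of the
quasi-consecutive pattern poset is unbounded, as Bernini and Ferrari
suspected. For the consecutive pattern poset we also reduce the time needed to
compute it from cubic to linear.
\end{abstract}

\maketitle

\section{Preliminaries and introduction}

The M\"obius function of the consecutive pattern poset was found by Bernini,
Ferrari and Steingr\'imsson \cite{BFS}. They showed that the value on an
interval is either immediate or equal to the value on one smaller interval,
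whose top they call the carrier element. It follows that only the values
$-1$, $0$ and $1$ occur, and they obtained an algorithm running in cubic time.
Sagan and Willenbring \cite{SW} gave another proof and found the homotopy type
of the intervals, and Elizalde and McNamara \cite{EM} studied their structure
in depth. For classical patterns, on the other hand, the M\"obius function
grows at least exponentially, by a result of Marchant \cite{Ma} that improved
the polynomial lower bound of \cite{JKKT}.

To interpolate between these two posets, Bernini and Ferrari \cite{BF}
introduced posets based on the vincular patterns of \cite{BS}. In the simplest
new one, the quasi-consecutive pattern poset, they computed $\mu(\sigma,\tau)$
when $\sigma$ occurs once in $\tau$. They left the general case open, and
remarked that the M\"obius function seems to be unbounded. (See \cite{Sm} for
a general framework for pattern posets.) In this paper we treat all intervals
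in all the vincular pattern posets that relax adjacency for a fixed number of
letters at the two ends of a pattern.

The \emph{standard form} of a sequence of distinct numbers is the permutation
order isomorphic to it. We write $|\tau|$ for the length of $\tau$.

\begin{defn}
Let $a,b\ge1$ and $|\sigma|=k$. An \emph{occurrence} of $\sigma$ in $\tau$ is
a subsequence of $\tau$ with standard form $\sigma$ whose $a$-th through
$(k-b+1)$-th letters are adjacent in $\tau$. These letters form the
\emph{body} of the occurrence, and the other letters are \emph{free}. The
poset $\cP_{a,b}$ consists of all nonempty permutations, with $\sigma\le\tau$
if $\sigma$ has an occurrence in $\tau$.
\end{defn}

The relation is transitive, because the body of an occurrence in $\sigma$ lies
within the body of $\sigma$. The consecutive pattern poset is $\cP_{1,1}$ and
the quasi-consecutive one is $\cP_{2,1}$. Reversing permutations gives an
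isomorphism $\cP_{a,b}\cong\cP_{b,a}$.

As in \cite{BFS}, we write $\lp\tau$, $\tau'$ and $\lp\tau'$ for the standard
forms of $\tau$ with its first letter, its last letter, and both of them
removed. These may be empty, in which case nothing lies below them. We have
$\rho\le\lp\tau$ exactly when some occurrence of $\rho$ in $\tau$ avoids the
first letter, and similarly for $\tau'$ and $\lp\tau'$.

We write $[A]$ for $1$ if the statement $A$ is true and $0$ otherwise. When
$\sigma$ is fixed and $X$ is a finite set of permutations, we put
$m(X)=\sum_{\rho\in X}\mu(\sigma,\rho)$, where $\mu(\sigma,\rho)=0$ if
$\sigma\not\le\rho$. The M\"obius function is defined by
\begin{equation}\label{def-mob}
m(\{\rho\mid\rho\le\tau\})=[\sigma=\tau].
\end{equation}
Logarithms are to base $2$. Our main result is the following.

\begin{teor}\label{thm-main}
Fix $a,b\ge1$, and let $M_{a,b}(n)$ be the largest value of
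$|\mu(\sigma,\tau)|$ in $\cP_{a,b}$ with $|\tau|\le n$. Then
\[
M_{a,b}(n)=
\begin{cases}
1&\text{if }a+b=2,\\
2^{\Theta(\log^2n)}&\text{if }a+b=3,\\
2^{\Theta(n)}&\text{if }a+b\ge4.
\end{cases}
\]
\end{teor}

The first case is from \cite{BFS,SW}. The theorem shows that the consecutive
pattern poset is the only member of the family with a bounded M\"obius
function, and that a single free letter leads to growth faster than any
polynomial but slower than any exponential. We do not determine the constants
in the exponents.

Our tool is Theorem~\ref{thm-carrier}, which extends the main theorem of
\cite{BFS} to every $\cP_{a,b}$. Its proof is a short inclusion-exclusion, and
the work lies in solving the resulting recursion. With no free letters it
gives an explicit sum that can be evaluated in linear time
(Section~\ref{sec-none}). The upper and lower bounds for one free letter are in
Sections~\ref{sec-one} and~\ref{sec-large}, and the remaining posets are
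treated in Section~\ref{sec-more}.

\section{Carriers}

\begin{defn}
For $\tau\in\cP_{a,b}$, let
\begin{align*}
\cT(\tau)&=\{\rho\mid \rho\le\tau,\ \rho\not\le\lp\tau,\ \rho\not\le\tau'\},\\
\cC(\tau)&=\{\rho\mid \rho\le\lp\tau,\ \rho\le\tau',\ \rho\not\le\lp\tau'\},\\
\eps(\sigma,\tau)&=[\sigma=\tau]-[\sigma=\lp\tau]-[\sigma=\tau']
+[\sigma=\lp\tau'].
\end{align*}
The members of $\cC(\tau)$ are the \emph{carriers} of $\tau$.
\end{defn}

Every member of $\cT(\tau)\cup\cC(\tau)$ has an occurrence that uses the first
letter of $\tau$, and an occurrence that uses the last letter.

\begin{teor}\label{thm-carrier}
For all $\sigma,\tau\in\cP_{a,b}$ we have
\begin{equation}\label{eq-carrier}
m(\cT(\tau))=m(\cC(\tau))+\eps(\sigma,\tau).
\end{equation}
\end{teor}

\begin{proof}
Both $\lp\tau$ and $\tau'$ lie between $\lp\tau'$ and $\tau$. Hence, for every
$\rho$,
\begin{equation}\label{eq-ind}
[\rho\le\tau]-[\rho\le\lp\tau]-[\rho\le\tau']+[\rho\le\lp\tau']
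=[\rho\in\cT(\tau)]-[\rho\in\cC(\tau)].
\end{equation}
Multiply by $\mu(\sigma,\rho)$, sum over $\rho$, and apply \eqref{def-mob}.
\end{proof}

Since $\tau\in\cT(\tau)$ and all other permutations in \eqref{eq-carrier} are
shorter than $\tau$, this is a recursion for $\mu(\sigma,\tau)$.

\section{The case of no free letters}\label{sec-none}

In this section we work in $\cP_{1,1}$. A \emph{bifix} of $\tau$ is a
permutation that is the standard form of both a proper prefix and a proper
suffix of $\tau$. Fix $\tau$ of length $n$. Let $f(k)$ be the length of the
longest bifix of the prefix of $\tau$ of length $k$, with $f(1)=0$.

\begin{lemma}\label{lem-record}
Let $\pi$ be the standard form of the prefix of $\tau$ of length $k>1$. Then
$\cT(\pi)=\{\pi\}$. If $f(k)>f(i)$ for all $i<k$, then the longest bifix of
$\pi$ is its only carrier. Otherwise $\pi$ has no carrier.
\end{lemma}

\begin{proof}
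An occurrence using both ends of $\pi$ is all of $\pi$, which gives the first
claim. The carriers are the bifixes that do not occur in $\lp\pi'$. Any bifix
other than the longest is a proper suffix of the prefix of length $f(k)$, so
it occurs in $\lp\pi'$. The longest bifix occurs in $\lp\pi'$ if and only if
$f(i)\ge f(k)$ for some $i<k$.
\end{proof}

Thus \eqref{eq-carrier} becomes the recursion of \cite{BFS}, with $\eps$
taking the place of its initial cases. Put $n_0=n$, and put $n_{j+1}=f(n_j)$
for as long as $n_j>1$ and $f(n_j)>f(i)$ for all $i<n_j$. Let $\tau_j$ be the
standard form of the prefix of $\tau$ of length $n_j$.

\begin{teor}
In $\cP_{1,1}$ we have $\mu(\sigma,\tau)=\sum_j\eps(\sigma,\tau_j)$, and this
value can be computed in time $O(n)$.
\end{teor}

\begin{proof}
The formula follows by iterating \eqref{eq-carrier}, using
Lemma~\ref{lem-record}. Kubica, Kulczy\'nski, Radoszewski, Rytter and Wale\'n
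\cite{KKRRW} showed that the table $f(1),\dots,f(n)$ of a permutation can be
computed in time $O(n)$. One pass through the table finds its strict records,
and so gives all the $n_j$. A term of the sum vanishes unless
$0\le n_j-|\sigma|\le2$, so at most three terms remain. Each requires a
bounded number of standard forms, which bucket sorting gives in time $O(n)$.
\end{proof}

Linear time is optimal, since for $|\sigma|=|\tau|$ one has to decide whether
$\sigma=\tau$. The idea of evaluating such a recursion by string matching goes
back to Bj\"orner's work on factor order \cite{Bj}.

\section{The case of one free letter}\label{sec-one}

In this section and the next we work in $\cP_{1,2}$, the mirror image of the
quasi-consecutive pattern poset. An occurrence is now a segment followed by
one later letter.

Let $y=y_1y_2\cdots$ be a sequence of distinct real numbers, and let $w_\ell$
be the standard form of $y_1\cdots y_\ell$. A \emph{node of level} $\ell\ge1$
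is the standard form of a sequence $y_1\cdots y_\ell h$ of distinct numbers.
It is determined by $\ell$ and by its \emph{gap}, the component of
$\mathbb R\setminus\{y_1,\dots,y_\ell\}$ that contains $h$. A \emph{shift of
level} $k$ is an integer $d\ge0$ such that $y_{d+1}\cdots y_{d+k}$ has
standard form $w_k$. An occurrence of a node of level $k$ in
$y_1\cdots y_\ell h$ is described by a pair $(d,z)$, where $d$ is a shift of
level $k$ and $z$ is the free letter.

\begin{lemma}\label{lem-nodes}
Let $\nu$ be the node given by $y_1\cdots y_\ell h$. Every member of
$\cT(\nu)\cup\cC(\nu)$, other than the permutation $1$, is a node. A node lies
in $\cT(\nu)$ if and only if its only occurrence is $(0,h)$. It lies in
$\cC(\nu)$ if and only if it has an occurrence $(0,y_x)$, an occurrence
$(d,h)$ with $d>0$, and no occurrence $(d,y_x)$ with $d>0$.
\end{lemma}

\begin{proof}
An occurrence of length at least $2$ that uses $y_1$ has a prefix of $y$ as
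its body. The rest restates the definitions.
\end{proof}

Now fix $\sigma$ and $\tau=y_1\cdots y_{n-1}h$, with $n\ge2$. There are fewer
than $n^2$ nodes of levels $1,\dots,n-1$. By Lemma~\ref{lem-nodes}, the
recursion \eqref{eq-carrier} computes $\mu(\sigma,\tau)$ from these nodes and
the permutation $1$ alone, however often $\sigma$ occurs. To bound the result,
we divide the levels into a small number of ranges in which the shifts are
regular.

Call $d\ge1$ a \emph{period} of $w_\ell$ if $d\ge\ell$ or $d$ is a shift of
level $\ell-d$. The next lemma adapts a familiar argument about periods of
words; see \cite{GKRRSW} for periods in the order-preserving setting.

\begin{lemma}\label{lem-half}
Let $P$ be the least period of $w_{\ell_2}$. Let $\ell_1$ be the largest $k$
having a shift $d$ with $P\nmid d$ and $d+k\le\ell_2$, or $0$ if there is no
such $k$. If $\ell_1>0$, then $w_{\ell_1}$ has a period at most $P/2$.
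\end{lemma}

\begin{proof}
Since $P$ is a period of $w_{\ell_2}$, we may reduce $d$ modulo $P$. We get a
shift $r$ of level $\ell_1$ with $0<r<P$ and $r+\ell_1\le\ell_2$. In
particular $r$ is a period of $w_{\ell_1}$. So is $P-r$. Indeed, if
$P-r<\ell_1$, then the three segments
\[
y_{P-r+1}\cdots y_{\ell_1},\qquad y_{P+1}\cdots y_{\ell_1+r},\qquad
y_1\cdots y_{\ell_1+r-P}
\]
are order isomorphic, first by the shift $r$ and then by the period $P$.
\end{proof}

\begin{lemma}\label{lem-band}
Let $\ell_1<\ell_2<n$ and $P$ be as in Lemma~\ref{lem-half}, and let $\cB$ be
the set of nodes with level in $(\ell_1,\ell_2]$. Let $S$ be the sum of
$|\mu(\sigma,\rho)|$ over $\rho=1$ and all nodes $\rho$ of level at most
$\ell_1$. Then $|\mu(\sigma,\nu)|\le4n^2(S+2)$ for all $\nu\in\cB$.
\end{lemma}

\begin{proof}
For $\nu\in\cB$, let $\alpha\nu$ be obtained by deleting the penultimate
letter, and $\beta\nu$ by deleting the first $P$ letters. We use these
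operations only when the resulting level exceeds $\ell_1$. They then produce
nodes in $\cB$, and they commute.

Let $\nu\in\cB$ have level $\ell$. By the choice of $\ell_1$, the shifts at
which members of $\cB$ can occur in $\nu$ are the multiples of $P$. This has
two consequences. First, the members of $\cB$ with an occurrence using the
last letter of $\nu$ are the nodes $\alpha^i\beta^s\nu$. Second, a member of
$\cB$ occurs in $\nu'=w_\ell$ if and only if its gap contains one of
$y_1,\dots,y_\ell$, since an occurrence $(sP,y_x)$ gives the occurrence
$(0,y_{x-sP})$.

For $\rho\in\cB$, let $K(\rho)$ be the set of nodes $\alpha^i\rho\in\cB$,
$i\ge0$, that have the same gap as $\rho$. The gap of any other
$\alpha^i\rho$ contains an endpoint of the gap of $\rho$. So if $\rho$ has
level at most $\ell$ and $\rho\not\le w_\ell$, then
\begin{equation}\label{eq-K}
K(\rho)=\{\alpha^i\rho\in\cB\mid \alpha^i\rho\not\le w_\ell\}.
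\end{equation}

Let $\nu_t=\beta^t\nu$, where $0\le t\le q$ and $q$ is as large as possible.
Put
\[
N_t=\{\rho\in\cB\mid \rho\le\nu_t,\ \rho\not\le\nu_t'\},\qquad
N_{q+1}=\varnothing .
\]
An occurrence of a member of $\cB$ that avoids the first letter of $\nu_t$
avoids the first $P$ letters. So on $\cB$ the function \eqref{eq-ind} for
$\nu_t$ equals $[\rho\in N_t]-[\rho\in N_{t+1}]$. Theorem~\ref{thm-carrier}
and Lemma~\ref{lem-nodes} give $|m(N_t)-m(N_{t+1})|\le S+2$, and therefore
\begin{equation}\label{eq-N}
|m(N_t)|\le n(S+2).
\end{equation}

Fix $t$. Call $s>t$ \emph{redundant} if $\nu_s\le\nu_t'$, or if
$\nu_s=\alpha^i\nu_r$ for some $i$ and some $r$ with $t\le r<s$. If $s<q$ is
redundant then so is $s+1$, because $\nu_{s+1}\le\nu_s$ and
$\alpha\beta=\beta\alpha$. Let $u(t)$ be the least redundant index, or $q+1$
if there is none. The set $N_t$ consists of the nodes $\alpha^i\nu_s$,
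$s\ge t$, that are not below $\nu_t'$, and a redundant $s$ contributes no new
ones. By \eqref{eq-K},
\[
N_t=K(\nu_t)\cup K(\nu_{t+1})\cup\dots\cup K(\nu_{u(t)-1}).
\]
This union is disjoint. For if $K(\nu_r)$ meets $K(\nu_s)$, with $t\le r<s$,
then $\nu_r$ and $\nu_s$ have the same gap, so $s$ is redundant.

Put $U_t=\sum_{s=t}^q m(K(\nu_s))$ and $U_{q+1}=0$. We have shown that
$U_t=U_{u(t)}+m(N_t)$, with $u(t)>t$. By \eqref{eq-N} we get
$|U_t|\le n^2(S+2)$, whence $|m(K(\nu))|=|U_0-U_1|\le2n^2(S+2)$. This holds
for every $\nu\in\cB$. Finally, $K(\nu)$ is either $\{\nu\}$ or
$\{\nu\}\cup K(\alpha\nu)$, and the lemma follows.
\end{proof}

\begin{teor}\label{thm-upper}
We have $M_{1,2}(n)\le3\,(5n^4)^{1+\log n}$.
\end{teor}

\begin{proof}
Apply Lemma~\ref{lem-half} with $\ell_2=n-1$, then with $\ell_1$ in place of
$\ell_2$, and so on until $\ell_1=0$. The least period is at least halved each
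time, so the levels are divided into at most $1+\log n$ ranges. Go through the
ranges from the bottom up. Initially $S+2\le3$. By Lemma~\ref{lem-band}, each
range multiplies $S+2$ by at most $1+4n^4\le5n^4$.
\end{proof}

\section{Large values with one free letter}\label{sec-large}

The proof of Theorem~\ref{thm-upper} loses a polynomial factor each time the
period is halved. We now show that such a loss is unavoidable, by constructing
a sequence $y$ whose period doubles $2R+1$ times. The doublings work in pairs.
The first of a pair copies a sum of M\"obius values to many different gaps,
and the second adds up $2^R$ of the copies.

We begin with the parameters. Fix $R\ge1$ and put
\[
H=2R+1,\qquad Q=2^H,\qquad t_s=1+(s-1)(2^R+2)\quad(1\le s\le R+1),
\]
\[
J=t_{R+1},\qquad e_t=Q\,t(t+1)/2\quad(0\le t\le J),\qquad E=e_J .
\]
For $1\le s\le R$ and $t_s\le t<t_{s+1}$, put
\[
j_t=(s+1)E+e_{t+1},\qquad
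r_t=\begin{cases}2s-1&\text{if }t=t_s,\\2s&\text{otherwise,}\end{cases}
\qquad L_t=j_t-e_t-2^{r_t-1}.
\]
Put also $j_0=E+e_1$ and $L_J=L_{J-1}+Q$. Since $e_{t+1}-e_t=Q(t+1)$ and
$2^{r_t-1}<Q$, we have $L_{t+1}-L_t>2^{r_t-1}$ for $1\le t<J$. Define
$g(e)=e+L_t$ for $e_{t-1}<e\le e_t$. Then $g$ is strictly increasing on
$\{1,\dots,E\}$, and
\begin{equation}\label{eq-g}
g(e_t)=j_t-2^{r_t-1},\qquad g(e_t+1)>j_t\qquad(1\le t<J).
\end{equation}
Define $E<\kappa_1<\dots<\kappa_H$ by $\kappa_{2s-1}=j_{t_s-1}$ and
$\kappa_{2s}=j_{t_s}$. Finally, let $p=1+2J+2H$ and
$\lambda_r=(\kappa_r+1)p-r$.

The letters of $y$ will be triples of integers, ordered lexicographically and
identified with real numbers by an order embedding. We call the second
coordinate the \emph{height}. The sequence consists of blocks $k=0,1,2,\dots$
of $p$ letters each. Block $k$ contains the following letters, in this order:
\[
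\begin{array}{lll}
\text{the anchor}&(H+1,\ k,\ 0),&\\
\text{fence }t&(0,\ k+e_{t-1}+1,\ 2t-1),&t=1,\dots,J,\\
\text{probe }t&(0,\ k-L_t,\ 2t),&t=1,\dots,J,\\
\text{gauge }r&(r,\ k,\ 0),&r=1,\dots,H,\\
\text{switch }r&(r,\ k-\kappa_r,\ \pm1),&r=H,\dots,1.
\end{array}
\]
The sign in switch $r$ is $+$ if and only if $2^r$ divides $k-\kappa_r$. Note
that switch $r$ of block $\kappa_r$ is in position $\lambda_r+1$. Let
$P(\ell)=2^r$, where $r$ is the number of indices $i$ with $\lambda_i<\ell$.
Thus $P(\ell)$ divides $Q$.

\begin{lemma}\label{lem-shifts}
For $\ell\ge\lambda_1$, the shifts of level $\ell$ are the multiples of
$pP(\ell)$.
\end{lemma}

\begin{proof}
The largest of any $p$ adjacent letters is the anchor among them, so every
shift is a multiple of $p$. Moving $d$ blocks to the right adds $d$ to all
heights. This preserves every comparison, except possibly that between gauge
$r$ of a block $k$ and switch $r$ of block $k+\kappa_r$. If
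$\ell\le\lambda_r$, then $y_1\cdots y_\ell$ contains no such pair. If
$\ell>\lambda_r$, it contains the pair with $k=0$, whose order is preserved
only if $2^r\mid d$. In that case the order of all such pairs is preserved.
\end{proof}

For integers $e\le E$ and $\ell\ge\lambda_1$, let $h_e=(0,e,2J+1)$, and let
$\langle e,\ell\rangle$ be the node given by $y_1\cdots y_\ell h_e$. All
fences of height at most $E+1$ are among the first $\lambda_1$ letters.
Exactly $\max(e,0)$ copies of fence $1$ are smaller than $h_e$, so a node
$\langle e,\ell\rangle$ with $e\ge1$ determines $e$.

Suppose $e_{t-1}<e\le e_t$. Then $h_e$ lies between fence $t$ of height $e$
and fence $1$ of height $e+1$. The letters of $y$ between these two fences are
the probes $t,\dots,J$ of height $e$. The first of them to appear is probe
$t$, in block $g(e)$. Let $G(e)$ be its position. Call
$\langle e,\ell\rangle$ \emph{live} if $e\ge1$ and $\ell<G(e)$.

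Moving $d$ blocks to the right translates all fences and probes by $(0,d,0)$.
By Lemma~\ref{lem-shifts}, the occurrences of a live node
$\langle f,k\rangle$ in $\langle e,\ell\rangle$ are therefore as follows.
\begin{itemize}
\item[(A)] The pair $(dp,h_e)$ is an occurrence if and only if $d=e-f\ge0$,
$P(k)\mid d$ and $k+dp\le\ell$.
\item[(B)] There is an occurrence of the form $(dp,y_x)$, with $d\ge0$, if and
only if $P(k)\mid d$ and $G(f)+dp\le\ell$.
\end{itemize}

Let $\sigma=\langle e_1,\lambda_1\rangle$, which is live because
$g(e_1)>\kappa_1$. Put
\[
D(e,\ell)=\sum_{k=\lambda_1}^{\ell}\mu(\sigma,\langle e,k\rangle).
\]
We say that a level \emph{ends in block $j$} if it equals $(j+1)p-r$ for some
$1\le r\le H$. The corresponding prefix of $y$ contains precisely the fences
and probes of blocks $0,\dots,j$.

\begin{lemma}\label{lem-model}
Let $\langle e,\ell\rangle\ne\sigma$ be live, with $\ell$ ending in block $j$.
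Then $D(e,\ell)$ is the sum of $\mu(\sigma,\langle f,k\rangle)$ over all
$(f,k)$ such that
\begin{equation}\label{eq-cond}
\begin{gathered}
1\le f<e,\qquad \lambda_1\le k\le\ell-(e-f)p,\\
P(k)\mid e-f,\qquad 0\le j-g(f)<P(k).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
First let $\nu=\langle e,\ell\rangle$ be arbitrary. We claim that
$\eps(\sigma,\nu)=[\sigma=\nu]$. Neither $\lp\nu$ nor $\lp\nu'$ equals
$\sigma$, since the largest of their first $p$ letters is not the first one.
Also $\nu'\ne\sigma$, since $y_{\lambda_1+1}$ is a switch and so is not in the
gap of $\sigma$.

Permutations shorter than $\sigma$ contribute nothing to \eqref{eq-carrier}.
All other members of $\cT(\nu)\cup\cC(\nu)$ are nodes with an occurrence
$(dp,h_e)$, so they have the form $\langle e-d,k\rangle$. Here $d=0$ for
members of $\cT(\nu)$ and $d>0$ for carriers.

Next we show that $\mu(\sigma,\nu)=0$ if $\nu$ is not live. By induction on
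the level and \eqref{eq-carrier}, it is enough to check that
$\cT(\nu)\cup\cC(\nu)$ contains no live node. This is clear if $e\le0$.
Otherwise $G(e)\le\ell$. Suppose that $\langle e-d,k\rangle$ is live and has
the occurrence $(dp,h_e)$. Since the $L_t$ increase,
$G(e-d)+dp\le G(e)\le\ell$. By (B) there is also an occurrence $(dp,y_x)$.
This excludes the node from $\cT(\nu)$ if $d=0$, and from $\cC(\nu)$ if $d>0$.

Now let $\nu$ be as in the statement. By (A), (B) and Lemma~\ref{lem-nodes},
the set $\cT(\nu)$ contains $\langle e,k\rangle$ for all
$\lambda_1\le k\le\ell$, so $m(\cT(\nu))=D(e,\ell)$. For the same reason, a
live node $\langle f,k\rangle$ is a carrier if and only if the first three
conditions in \eqref{eq-cond} hold and
\[
G(f)\le\ell<G(f)+pP(k).
\]
As $\ell$ ends in block $j$, this is the fourth condition. The four conditions
imply $k\le\ell-pP(k)<G(f)$, so every node satisfying them is live. The lemma
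now follows from \eqref{eq-carrier}.
\end{proof}

\begin{lemma}\label{lem-step}
If $1\le t<u\le J$ and $\ell$ ends in block $j_t$, then
\[
D(e_u,\ell)=\sum_{\lambda_{r_t}<k\le\ell-(e_u-e_t)p}
\mu(\sigma,\langle e_t,k\rangle).
\]
\end{lemma}

\begin{proof}
By \eqref{eq-g}, the node $\langle e_u,\ell\rangle$ is live, and
\eqref{eq-cond} forces $f\le e_t$. Both $e_t$ and $e_u$ are multiples of $Q$,
so $f\equiv e_t\pmod{P(k)}$. If $f<e_t$, then $g(f)\le g(e_t)-P(k)$, which
violates the last condition in \eqref{eq-cond}. So $f=e_t$. The last condition
then reads $2^{r_t-1}<P(k)$, that is, $k>\lambda_{r_t}$.
\end{proof}

\begin{lemma}\label{lem-amplify}
Let $X_s=D(e_{t_s},\lambda_{2s-1})$. Then $X_1=1$, and $X_{s+1}=2^RX_s$ for
$1\le s\le R$.
\end{lemma}

\begin{proof}
We have $X_1=\mu(\sigma,\sigma)=1$. Fix $s$. We first show that
\begin{equation}\label{eq-copy}
D(e_u,\lambda_{2s})=-X_s\qquad(t_s<u\le J).
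\end{equation}
Write $t=t_s$. The level $\lambda_{2s}$ ends in block $j_t$, and the level
$\ell^*=\lambda_{2s}-(e_u-e_t)p$ ends in block $j=j_t-(e_u-e_t)$. From
$e_{t+1}\le e_u\le E$ and $j_{t-1}=sE+e_t$ we get
\[
j_{t-1}+Q<j\le j_t-Q(t+1).
\]
In particular $\ell^*>\lambda_{2s-1}$, so Lemma~\ref{lem-step} gives
$D(e_u,\lambda_{2s})=D(e_t,\ell^*)-X_s$. If $e_{t-1}<f\le e_t$, then
$g(f)>j_t-2^{r_t-1}-Qt>j$. If $1\le f\le e_{t-1}$, then
$g(f)\le j_{t-1}<j-Q$. So $\langle e_t,\ell^*\rangle$ is live, and no pair
satisfies \eqref{eq-cond} for it. By Lemma~\ref{lem-model} we have
$D(e_t,\ell^*)=0$, which proves \eqref{eq-copy}.

Now, for $t_s\le t<t_{s+1}$, put $\theta_t=(j_t+1)p-(2s+1)$ and
$Y_t=D(e_{t+1},\theta_t)$. For $t>t_s$ we have
$\theta_t-(e_{t+1}-e_t)p=\theta_{t-1}$, so Lemma~\ref{lem-step} gives
\[
Y_t=\sum_{\lambda_{2s}<k\le\theta_{t-1}}\mu(\sigma,\langle e_t,k\rangle).
\]
For $t=t_s+1$ the sum is empty, since $\theta_{t_s}=\lambda_{2s}-1$. For each
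of the $2^R$ larger values of $t$ we have $\theta_{t-1}>\lambda_{2s}$, and so,
by \eqref{eq-copy},
\[
Y_t=Y_{t-1}-D(e_t,\lambda_{2s})=Y_{t-1}+X_s .
\]
The last of these values is $t=t_{s+1}-1$. For it $\theta_t=\lambda_{2s+1}$,
and hence $Y_t=X_{s+1}$.
\end{proof}

\begin{teor}\label{thm-lower}
We have $\log M_{1,2}(n)\ge(\frac1{25}-o(1))\log^2n$.
\end{teor}

\begin{proof}
By Lemma~\ref{lem-amplify}, $D(E,\lambda_H)=2^{R^2}$. This is a sum of at most
$\lambda_H$ values of the M\"obius function, on permutations of length at most
$\lambda_H+1$. So $M_{1,2}(\lambda_H+1)\ge2^{R^2}/\lambda_H$. We have
$J=O(R2^R)$, $p=O(J)$, $E\le QJ^2$ and $\kappa_H=(R+2)E$, whence
$\lambda_H=O(R^42^{5R})$. Take the largest $R$ with $\lambda_H<n$.
\end{proof}

Theorems~\ref{thm-upper} and~\ref{thm-lower} prove Theorem~\ref{thm-main} for
$a+b=3$.

\section{More than one free letter}\label{sec-more}

\begin{lemma}\label{lem-exp}
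We have $M_{a,b}(n)\le(2(a+b))^n$.
\end{lemma}

\begin{proof}
An occurrence in $\tau$, other than $\tau$ itself, omits one of the first $a$
or last $b$ letters, and it remains an occurrence when that letter is deleted.
So every chain from $\tau$ down to $\sigma$ can be refined to a sequence of
such deletions. There are at most $(a+b)^n$ of these sequences, and each
contains at most $2^n$ chains. By Philip Hall's theorem
\cite[Proposition~3.8.5]{St}, $\mu(\sigma,\tau)$ is a signed count of these
chains.
\end{proof}

For the lower bound we use the following sequence, with $A=4$ or $A=8$. For
$x\in\mathbb Z$, let $y_x=x$ if $x$ is even and $y_x=x+A$ if $x$ is odd. Call
these letters \emph{low} and \emph{high}, respectively. The standard form of a
segment $y_j\cdots y_k$ depends only on its length and on the parity of $j$,
and it begins with an ascent exactly when $j$ is even.

Let the segment have length at least $A$, and let $i<j$. If $y_i$ is low, or
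if $j-i\ge A$, then $y_i$ is smaller than the whole segment. Otherwise we say
that $y_i$ has \emph{age} $c=j-i$. It then exceeds exactly
$\lceil(A-c)/2\rceil$ letters of the segment. Thus the standard form of
$y_iy_j\cdots y_k$ determines the age. Since $y_{1-x}=A+1-y_x$, symmetric
statements hold for a letter to the right of the segment.

\begin{prop}\label{prop-22}
Let $A=4$. For $r\ge6$, let $\tau_r$ be the standard form of
$y_1\,y_4y_5\cdots y_{2r-3}\,y_{2r}$, and let $u_r=\mu(\tau_6,\tau_r)$ in
$\cP_{2,2}$. Put $u_r=0$ for $r<6$. Then $u_6=1$, and $u_r=u_{r-2}+u_{r-3}$
for $r>6$.
\end{prop}

\begin{proof}
Let $\rho\in\cT(\tau_r)\cup\cC(\tau_r)$ have length at least $|\tau_6|=8$.
Both $y_1$ and $y_4$ are smaller than all later letters of $\tau_r$. So in an
occurrence that uses $y_1$ but not $y_4$, we can replace $y_1$ by $y_4$. The
same holds for $y_{2r}$ and $y_{2r-3}$.

If $\rho\in\cT(\tau_r)$, it follows that an occurrence of $\rho$ uses all four
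of these letters, so $\rho=\tau_r$. If $\rho$ is a carrier, it has an
occurrence beginning with $y_1y_4$ and an occurrence ending with
$y_{2r-3}y_{2r}$. Its body is then a segment from a low letter to a high one,
its first letter exceeds exactly one letter of the body, and its last letter
exceeds all but one. So $\rho=\tau_q$ for some $q\ge6$.

By the remarks on ages, the occurrences of $\tau_q$ in $y$ are the translates
of the defining one by even numbers. Hence $\tau_q\le\tau_r'$ if and only if
$q\le r-2$, and by symmetry the same holds for $\lp\tau_r$. An occurrence in
$\lp\tau_r'$ is a translate by some $2s$ with $2s+1\ge4$ and $2s+2q\le2r-3$,
and it exists if and only if $q\le r-4$. So $\tau_q$ is a carrier exactly when
$q$ is $r-2$ or $r-3$.

For $r>6$ we have $\eps(\tau_6,\tau_r)=0$. Indeed, $\lp\tau_r$ and $\tau_r'$
have odd length, and $\lp\tau_r'$ begins with an ascent, whereas
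$\tau_6=21536487$. Now apply \eqref{eq-carrier}.
\end{proof}

\begin{prop}\label{prop-31}
Let $A=8$. For $1\le c\le7$ and $\ell\ge8$, let $\eta_c(\ell)$ be the standard
form of $z\,y_{-1}\,y_{c-1}y_c\cdots y_{c+\ell-2}$, where $z$ is smaller than
all the other letters. Let $\sigma=\eta_4(8)$. Then in $\cP_{3,1}$,
\[
\sum_{\ell\ge8}\mu(\sigma,\eta_4(\ell))\,q^{\ell-8}
=\frac{1-q}{1-2q^4+q^6}.
\]
In particular $\mu(\sigma,\eta_4(8+2k))=1+(-1)^kF_k$, where $F_k$ is the
$k$-th Fibonacci number.
\end{prop}

\begin{proof}
Call a permutation \emph{flat} if it is the standard form of a sequence
$z\,h\,y_j\cdots y_{j+\ell-1}$, where $\ell\ge8$, $z<h$, and $h$ is smaller
than the segment. Let $\tau$ be flat or one of the $\eta_c(\ell)$. Every
member of $\cT(\tau)\cup\cC(\tau)$ has an occurrence using $z$. So if its
length is at least $|\sigma|$, it is again flat or of the form $\eta_{c'}(k)$.

Suppose that $\tau$ is flat. An occurrence of $\eta_{c'}(k)$ that uses $z$
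cannot use $h$, so $z$ can be replaced by $h$. Thus no $\eta_{c'}(k)$ lies in
$\cT(\tau)\cup\cC(\tau)$. Moreover $\eps(\sigma,\tau)=0$. This is because in
each of $\tau$, $\lp\tau$, $\tau'$ and $\lp\tau'$, the second letter is either
smaller than the body or of age $1$, while in $\sigma$ it has age $4$. By
induction and \eqref{eq-carrier}, $\mu(\sigma,\tau)=0$ for all flat $\tau$.

Now let $\tau=\eta_c(\ell)$, whose body starts at $j=c-1$. Since $\lp\tau$ and
$\lp\tau'$ do not begin with their smallest letter,
$\eps(\sigma,\tau)=[\sigma=\tau]-[\sigma=\tau']$. An occurrence of
$\eta_{c'}(k)$ consists of a high letter $y_i$, a body starting at $i+c'$, and
an earlier letter smaller than all of these. Let $j+d^+$ be the earliest
possible start of the body, and let $j+d^-$ be the earliest possible start
when $z$ is not used. Both are computed as though the body of $\tau$ continued
indefinitely, so they depend only on $c$ and $c'$. The value of \eqref{eq-ind}
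at $\eta_{c'}(k)$ is then $[k=\ell-d^+]-[k=\ell-d^-]$. With
$f_c=\sum_{\ell\ge8}\mu(\sigma,\eta_c(\ell))q^{\ell-8}$, Theorem~\ref{thm-carrier}
becomes
\begin{equation}\label{eq-gf}
\sum_{c'=1}^7\bigl(q^{d^+}-q^{d^-}\bigr)f_{c'}=(1-q)\,[c=4].
\end{equation}

If $c'\ge c$, we can take $i=-1$, which requires $z$ and gives $d^+=c'-c$. All
other occurrences have $i\ge j$. Put $V_c=\sum_{c'\ge c}q^{c'}f_{c'}$.

Suppose $c$ is odd. The first high letter of the body is $y_{j+1}$, and $y_j$
can serve as the small letter. So $d^-=c'+1$, and $d^+=d^-$ when $c'<c$.
Equation \eqref{eq-gf} reads $q^{-c}(1-q^{c+1})V_c=0$. Hence $V_1=V_5=0$.

Suppose $c=4$. Then $y_j=y_3$ is high, so $d^+=c'$ when $c'<4$. The letter
$y_{-1}$ can serve as the small letter for $i=3$ exactly when $c'\ge4$, and
then $d^-=c'$. If $c'<4$, the earliest choice without $z$ is $i=5$, with small
letter $y_4$, so $d^-=c'+2$. Equation \eqref{eq-gf} reads
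\[
q^{-4}(1-q^4)V_4+(1-q^2)(V_1-V_4)=1-q .
\]
Substituting $V_1=0$ and $V_4=q^4f_4+V_5=q^4f_4$ gives
$(1-2q^4+q^6)f_4=1-q$. The last assertion follows from
$1-2q^4+q^6=(1-q^2)(1+q^2-q^4)$.
\end{proof}

It remains to add more free letters. Fix $r,s\ge0$. Let $\hat\pi$ be obtained
from $\pi$ by placing in front an increasing sequence of $r$ new largest
letters, and at the end an increasing sequence of $s$ new smallest letters.

\begin{lemma}\label{lem-pad}
Suppose that $\sigma\le\tau$ in $\cP_{a,b}$, and that every letter of $\tau$
belongs to fewer than $|\sigma|$ inversions. Then the interval $[\sigma,\tau]$
of $\cP_{a,b}$ is isomorphic to the interval $[\hat\sigma,\hat\tau]$ of
$\cP_{a+r,b+s}$.
\end{lemma}

\begin{proof}
Let $\pi$ be the standard form of a subsequence of $\tau$, and let
$|\rho|\ge|\sigma|$. Each of the first $r$ letters of $\hat\rho$ has at least
$|\sigma|+s$ smaller letters to its right. In $\hat\pi$, only the first $r$
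letters can have this property. A symmetric statement holds for the last $s$
letters. So any subsequence of $\hat\pi$ with standard form $\hat\rho$ uses
all the added letters, in their own roles.

In particular, every occurrence of $\hat\sigma$ in $\hat\tau$ uses them, so
every element of $[\hat\sigma,\hat\tau]$ has the form $\hat\rho$. The
adjacency conditions on $\hat\rho$ in $\cP_{a+r,b+s}$ are those on $\rho$ in
$\cP_{a,b}$. Hence $\hat\rho\le\hat\pi$ if and only if $\rho\le\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} for $a+b\ge4$]
The upper bound is Lemma~\ref{lem-exp}. Propositions~\ref{prop-22}
and~\ref{prop-31} give exponentially large values in $\cP_{2,2}$ and
$\cP_{3,1}$, for all sufficiently large even lengths. In those examples every
letter belongs to at most $4$ inversions and the bottom permutation has length
at least $8$. So Lemma~\ref{lem-pad} transfers the values from $\cP_{3,1}$ to
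every $\cP_{a,b}$ with $a\ge3$, at the cost of a bounded number of extra
letters. Reversal takes care of $b\ge3$.
\end{proof}

\end{document}
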